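# $\mathcal{PT}$-symmetric double-well potentials at large norm: ghost states, dark solitons and unbounded growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the defocusing nonlinear Schrödinger equation with a $\mathcal{PT}$-symmetric double well show that the field can trap a dark soliton in the lossy well and then grow. It does so close to a ghost state that the two-mode approximation cannot describe. We prove that this regime exists and can last for all time, for the full equation on a finite interval with no-flux walls. We construct the dark-soliton ghost states and determine their position and complex chemical potential. We then construct an exact solution that approaches this branch, in relative $L^2$ distance, as $t\to\infty$. Its norm grows like $t^2$, with an explicit coefficient. The result holds for every nonzero strength of the gain and loss, on both sides of the linear $\mathcal{PT}$ phase transition.

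## I. INTRODUCTION

A Schrödinger operator whose potential has an even real part and an odd imaginary part is $\mathcal{PT}$ symmetric, and its spectrum can be real despite gain and loss [1]. Such systems have been realized with optical waveguides [2]. Their nonlinear theory is reviewed in Ref. [3].

In a nonlinear double well, symmetry breaking produces solutions of the stationary equation with a complex chemical potential [4,5]. Rodrigues *et al.* [6] called them ghost states, since they do not solve the evolution equation. They computed these states in a two-mode approximation and observed numerically that the nonlinear Schrödinger (NLS) dynamics follows them for a while. At later times a dark soliton appeared in the lossy well and the background kept growing. This stage lies outside the two-mode picture, and Ref. [6] left it open. Achilleos *et al.* [7,8] saw the same behavior in a parabolic trap. They computed dark-soliton ghosts numerically and derived a formal equation for the soliton center at weak gain and loss.

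Later work examined ghost states in trimers and chains [9,10] and proved exponential growth in dimers and lattices [11,12]. For continuum models there are theorems on states with a real chemical potential [13,14], and on global existence in two-component systems [15]. Dark solitons in conservative external fields have also been treated rigorously [16,17]. We know of no construction of the dark-soliton ghosts, and of no proof that balanced gain and loss can make a solution of the one-component defocusing equation grow without bound.

We provide both here, on a finite interval. The method combines an iteration with Cauchy estimates in the manner of Neishtadt [18,19], modulated energy estimates [20], and integration backward from infinite time [21,22]. The main difficulty is that the gain may amplify small errors exponentially. We overcome it by solving the soliton motion exactly at each step of the iteration. Only sound waves then remain. Their frequencies increase with time, which allows an approximation with error $e^{-ct^2}$.

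Section II states the result. Section III reduces the equation to two variables and constructs the ghost states. Section IV constructs the exact solution, and Sec. V lists open questions.

## II. DARK-SOLITON GHOST STATES

### A. Model and result

We consider
$$
iu_t=-\tfrac12u_{xx}+(V+iW)u+|u|^2u,\qquad x\in I=(-\ell,\ell),\qquad u_x(\pm\ell,t)=0. \tag{1}
$$
The functions $V,W$ are real and smooth on $[-\ell,\ell]$. We assume only that gain and loss are balanced, $\int_IW\,dx=0$, which holds in the $\mathcal{PT}$-symmetric case.

The norm $N=\int|u|^2dx$ obeys $N_t=2\int W|u|^2dx$. The quantity $\int(|u_x|^2+|u|^4+|u|^2)\,dx$ grows at most exponentially. Hence (1) is globally well posed in $H^1$ and preserves the $H^2$ functions satisfying the boundary condition.

A ghost state is a solution, with $\operatorname{Im}\mu\neq0$, of
$$
\mu u=-\tfrac12u_{xx}+(V+iW)u+|u|^2u,\qquad u_x(\pm\ell)=0. \tag{2}
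$$

Define
$$
v(x)=2\int_{-\ell}^xW,\qquad \Theta(x)=\int_0^xv,\qquad U=V+\tfrac12v^2 .
$$
The phase $\Theta$ and the combination $U$ appear in the formal ground state of Ref. [7]. Let $x_0\in I$ satisfy
$$
U'(x_0)=0,\qquad U_2\equiv U''(x_0)\ne0 .
$$
Put $y=x-x_0$, $v_0=v(x_0)$, $W_0=W(x_0)$, and
$$
a_0=-\frac{W_0}{\ell},\qquad \sigma_d=-\frac{4\ell x_0a_0^2}{U_2},\qquad \sigma_g=\sigma_d+\frac{2a_0v_0}{U_2}.
$$

**Theorem.**

*(a) For all large $s$, Eq. (2) has a solution $(u_s,\mu_s)$, analytic in $s$, such that uniformly in $x$*
$$
u_s=se^{i\Theta}\big[\tanh(sy-\sigma_g)+O(s^{-1})\big],\qquad
\operatorname{Re}\mu_s=s^2+U(x_0),\qquad \operatorname{Im}\mu_s=\frac{a_0}{s}+O(s^{-2}).
$$
*It is a ghost state if $W_0\neq0$.*

*(b) If $W_0<0$, Eq. (1) has a solution $u\in C(\mathbb R;H^1)$ such that, uniformly in $x$ as $t\to+\infty$,*
$$
u=s(t)\,e^{i(\Theta-\vartheta(t))}\big[\tanh(s(t)y-\sigma_d)+O(t^{-1})\big],
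$$
*with $\vartheta(t)$ real and $s(t)=a_0t+O(\log t)$. Consequently*
$$
N(t)=\frac{2W_0^2}{\ell}\,t^2+O(t\log t),\qquad
\frac{\|u(t)-e^{-i\vartheta(t)}u_{s(t)}\|_{L^2}}{\|u(t)\|_{L^2}}=O(t^{-1/2}). \tag{3}
$$

The growth law has a simple interpretation. A uniform background of density $s^2$ gains as much as it loses. The soliton removes a norm $2s$ from the lossy region, so $(2\ell s^2)_t\approx-4W_0s$, that is, $s_t\approx a_0$.

When $v_0\neq0$, the true soliton is displaced from its ghost by a fixed multiple of its width. The rate $t^{-1/2}$ in (3) is then exact.

### B. The double well

The potential of Ref. [6] is
$$
V=\tfrac12\Omega^2x^2+V_0\operatorname{sech}^2(x/w),\qquad W=\varepsilon xe^{-x^2/2}.
$$
Assume that $V$ is a double well, $\Omega^2<2V_0/w^2$, and that $I$ contains both minima, $V'(\ell)>0$. For $0<x<\ell$,
$$
\frac{U'(x)}{x}=\Omega^2-\frac{2V_0}{w}\operatorname{sech}^2\!\Big(\frac xw\Big)\frac{\tanh(x/w)}{x}-4\varepsilon^2e^{-x^2/2}\big(e^{-x^2/2}-e^{-\ell^2/2}\big).
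$$
This function has a positive derivative, is negative near $0$, and is positive at $\ell$. It therefore has one simple zero $x_1$.

Thus the theorem applies with $x_0=-x_1$ for **every** $\varepsilon>0$. The choice $x_0=x_1$ gives a ghost with $\operatorname{Im}\mu<0$.

## III. FROM THE NLS EQUATION TO A TWO-VARIABLE SYSTEM

### A. The ansatz

Adding a constant to $V$, we assume $U(x_0)=0$. Primes denote $x$ derivatives, integrals are over $I$, and $[f]=f(\ell)-f(-\ell)$. Set
$$
u=se^{i(\Theta-\vartheta)}\psi,\qquad \vartheta_t=s^2,\qquad s_t=a,\qquad h=1/s .
$$
Since $v'=2W$ and $v(\pm\ell)=0$, Eq. (1) becomes
$$
F[\psi]\equiv i\psi_t+iah\psi+iv\psi'+\tfrac12\psi''+m\psi=0,\qquad m=s^2(1-|\psi|^2)-U, \tag{4}
$$
with $\psi'(\pm\ell)=0$. If $\psi$ solves (4) with $\psi_t$ deleted and $s,a$ constant, then $se^{i\Theta}\psi$ solves (2) with $\mu=s^2+iah$.

We write $\psi=\phi_1+i\phi_2$, where
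$$
\phi_1=T+h^2p,\qquad \phi_2=hq,\qquad T=\tanh z,\qquad S=\operatorname{sech}^2z,\qquad z=sy-\sigma .
$$
All these quantities will be allowed complex values, with $|\psi|^2$ read as $\phi_1^2+\phi_2^2$.

Given $s$ and $Y=(\sigma,\beta)$, we seek $(p,q,a,\nu,\lambda)$ such that
$$
\begin{aligned}
&-D_2-v\phi_2'+\tfrac12\phi_1''+m\phi_1=\lambda S,\qquad D_1+v\phi_1'+\tfrac12\phi_2''+m\phi_2=0,\\
&\phi_1'(\pm\ell)=\phi_2'(\pm\ell)=0,\qquad \int qT'=2(h\beta-v_0).
\end{aligned}\tag{5}
$$
We use two choices of $D_1,D_2$.

* **Ghost case:** $D_1=ah\phi_1-\nu S$ and $D_2=ah\phi_2$. A solution with $\nu=\lambda=0$ solves (2).
* **Dynamic case:** $D_1=\dot T+ahT+h^2E_1-ah^3p$ and $D_2=hE_2$. Here $\dot T\equiv(ay-\nu)S$, and $E=(E_1,E_2)$ is a given pair of continuous functions. If $\nu=\sigma_t$ and $E=(p_t,q_t)$, the two left-hand sides in (5) are the real and imaginary parts of $F[\psi]$.

Fix a real point $Y_*=(\sigma_*,\beta_*)$. The parameters range over
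$$
|\arg s|<2\delta,\qquad |s|>s_*,\qquad |Y-Y_*|<\rho,\qquad \sup|E|<1, \tag{6}
$$
with $\delta,\rho$ small and $s_*$ large. All estimates are uniform on this set. Put
$$
\theta=e^{-|s||y|},\qquad \omega=1+|s|\theta .
$$
Then $T=\tanh(|s|y-\sigma_*)+O(\delta+\rho)$, and $z^jS=O(\theta)$ for each $j\ge0$.

We will often use the following consequence of Cauchy's estimate. A holomorphic map bounded by $\eta$ on a ball of fixed radius has Lipschitz constant $O(\eta)$ on the ball of half that radius.

### B. Two linear problems

Let $L_1=\frac12h^2\partial_x^2+1-3T^2$ and $L_2=\frac12\partial_x^2+s^2S$, and define
$$
\|p\|_1=\sup\big(|p|+|hp'|+|h^2p''|\big),\qquad
\|q\|_2=\sup\Big(\frac{|q|}{|h|+|y|}+|q'|+\frac{|q''|}{\omega}\Big).
$$

**Lemma 1.** *The following problems have linear solution operators that are holomorphic in $(s,\sigma)$ and real for real parameters.*

*(i) $L_1p=f+\lambda S$, $\;p(x_0)=0$, $\;p'(\pm\ell)=g_\pm$, with*
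$$\|p\|_1+|\lambda|\lesssim\sup|f|+|hg_+|+|hg_-|.$$

*(ii) $L_2q+aT-\nu sS=f$, $\;q'(\pm\ell)=0$, $\;\int qT'=0$, with*
$$\|q\|_2+|a|+|\nu|\lesssim\sup|f/\omega|.$$

*Proof.* (i) First let $s$ be real and $\sigma=\sigma_*$. Subtracting cut-off multiples of $he^{-s(\ell\mp x)}$ reduces the problem to $g_\pm=0$.

If the bound fails, there is a sequence with $s\to\infty$, $f\to0$ and $\sup|p|+|\lambda|=1$. In the variable $z$, a subsequence converges locally to a bounded solution of $\frac12p_{zz}+(1-3T^2)p=\lambda S$ on the line. Multiplication by $S$ and integration give $\lambda=0$. Then $p$ is a multiple of $S$, and it vanishes because $p(x_0)=0$. On the region $3T^2-1\ge1$, the maximum principle now gives $p\to0$ uniformly, a contradiction.

The Fredholm alternative gives existence. Complex parameters change the operator by $O(\delta+\rho)$, so a Neumann series completes the proof.

(ii) Regard all functions as functions of $y$. The kernel of $L_2$ is spanned by $T$ and $K=yT-h$. A particular solution of $L_2q=f$ is
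$$
\mathcal Kf=\int_0^y\Big\{2(y-\eta)T(y)T(\eta)+2h\big(T(y)-T(\eta)\big)\Big\}f(\eta)\,d\eta .
$$
For $\eta$ between $0$ and $y$, the expression in braces is $O(|y|)$ and its $y$ derivative is $O(1)$. Since $\int\omega=O(1)$, this and the equation give $\|\mathcal Kf\|_2\lesssim\sup|f/\omega|$.

Take $q=\mathcal K(f-aT)+kK+h\nu$, which solves the equation for any $k,a,\nu$. At $x=\pm\ell$ we have $K'=\pm1+O(h)$ and $(\mathcal KT)'=2(\ell\mp x_0)+O(h)$. The boundary conditions thus form a linear system for $(k,a)$ with determinant $-4\ell+O(h)$. Finally, $\int qT'=0$ determines $\nu$, which obeys the stated bound because $\int(|h|+|y|)|T'|=O(h)$. ∎

### C. Elimination of the profile

**Lemma 2.** *In both cases, (5) has a solution that is holomorphic on the set (6) and real for real parameters. It satisfies*
$$
p,q,q'=O(1),\qquad p',q''=O(\omega),\qquad p''=O(|s|\omega),\qquad m=s^2S+O(\theta+|h|), \tag{7}
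$$
$$
a=a_0+O(h),\qquad \nu=\beta+2W_0\sigma-a_0x_0+O(h),\qquad \int q'T=-4\ell x_0a_0+O(h). \tag{8}
$$
*Moreover, $(p,q)$ differs by $O(h)$, in the supremum norm, from a pair independent of $E$.*

*Proof.* Put
$$
q=b+\tilde q,\qquad b=\frac{2(h\beta-v_0)}{[T]},\qquad \kappa=U+q^2,
$$
$$
p=P+\tilde p,\qquad P=-\tfrac12\kappa T-\tfrac12v_0^2zS .
$$
The constraint in (5) becomes $\int\tilde qT'=0$. Also $m=s^2S+\tilde m$, where
$$
\tilde m=-\kappa S+v_0^2zST-2T\tilde p-h^2p^2 .
$$
In both cases $sD_1=aT-\nu sS+\tilde D$, where $\tilde D$ does not contain $\nu$.

We use the identities $\frac12T''+s^2ST=0$, $L_1T=-2T^3$ and $L_1(zS)=-2TS$. With $\tilde\nu=\nu-\beta-2W_0\sigma$, system (5) becomes
$$
L_1\tilde p=\lambda S+R_1,\qquad \tilde p'(\pm\ell)=-(P'+s^2T')(\pm\ell), \tag{9}
$$
$$
L_2\tilde q+aT-\tilde\nu sS=-2W_0szS+R_2,\qquad \tilde q'(\pm\ell)=0, \tag{10}
$$
where
$$
\begin{aligned}
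R_1&=(\kappa-v_0^2)TS+\tfrac12h\kappa'S+\tfrac14h^2\kappa''T+hvq'+D_2-h^2(\tilde m-pT)p,\\
R_2&=-s^2S\,(b-h\beta+v-2W_0y)-\tilde D-\tilde mq-hvp' .
\end{aligned}
$$

Let $(\tilde q^0,a^0)$ be given by Lemma 1(ii) for the source $-2W_0szS$. Consider the ball
$$
|h|^{-1/2}\|\tilde p\|_1+\|\tilde q-\tilde q^0\|_2+|a-a^0|<1 .
$$
On this ball:

* $\kappa-v_0^2=O(|h|+|y|)$, $\kappa'=O(1)$, $\kappa''=O(\omega)$ and $P'=O(\omega)$;
* $D_2=O(h)$ and $\tilde D=O(\theta+|h|)$;
* $b-h\beta+v-2W_0y$ is $O(y^2)$ plus an exponentially small constant.

It follows that the boundary data in (9) are $O(1)$, and that
$$
\sup|R_1|\lesssim|h|,\qquad \sup|R_2/\omega|\lesssim|h|+\|\tilde p\|_1 . \tag{11}
$$
Solving (9) and (10) by Lemma 1 therefore maps the ball holomorphically into the concentric ball of radius $O(|h|^{1/2})$. This map is a contraction on the half ball, and its fixed point is holomorphic in the parameters.

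At the fixed point, (11) gives $\|\tilde p\|_1=O(h)$, and then $\|\tilde q-\tilde q^0\|_2=O(h)$. This proves (7) and the last assertion.

To obtain (8), multiply (10) by $T$ and integrate. Since $L_2T=0$ and $\int_{\mathbb R} zST\,dz=1$, we find $2\ell a=-2W_0+O(h)$. Next integrate (10) itself. Since $\int\tilde qS=0$ and $\int_{\mathbb R} zS\,dz=0$, we find $-2x_0a-2\tilde\nu=O(h)$.

Finally, (10) gives $q''+2aT=O(|s|\theta+|h|)$. Integration from the walls yields
$$
q'=2a(\ell\mp x)+O(\theta+|h|)\qquad\text{for }\pm y>0 .
$$
Hence $\int q'T=a(\ell-x_0)^2-a(\ell+x_0)^2+O(h)$, which completes (8). ∎

### D. The reduced equations and the ghost branch

Multiply the two equations in (5) by $\phi_1'$ and $\phi_2'$, add, and integrate. The terms containing $v$ cancel. Using $\phi_1^2+\phi_2^2=1-h^2(m+U)$, we obtain the exact momentum balance
$$
\lambda\int S\phi_1'=\int(D_1\phi_2'-D_2\phi_1')-\tfrac14h^2[m^2]-\tfrac12h^2\int mU' . \tag{12}
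$$
By (7) and $U'(x_0)=0$,
$$
\int S\phi_1'=\tfrac43+O(h),\qquad [m^2]=O(h^2),\qquad \tfrac12\int mU'=U_2\sigma+O(h).
$$

**Ghost case.** Define $G_g=s^2\lambda\int S\phi_1'+s\nu\int q'S$. Equations (12) and (8), with the constraint in (5), give
$$
G_g=a\int(\phi_1q'-q\phi_1')-U_2\sigma+O(h)=-U_2(\sigma-\sigma_g)+O(h).
$$
Choose $Y_*=(\sigma_g,\,a_0x_0-2W_0\sigma_g)$. Then $(\nu,G_g)$ is an invertible linear function of $Y-Y_*$, plus a holomorphic remainder $O(h)$. By contraction it vanishes at a point $Y(s)=Y_*+O(h)$, which is analytic in $s$ and real for real $s$. There $\nu=\lambda=0$. This proves part (a) of the theorem.

**Dynamic case.** Define $G$ by
$$
2h^2G=\lambda\int S\phi_1'+h\int(E_2T'+q\dot T')+2ah^3\beta . \tag{13}
$$
Substituting (12), we obtain
$$
2G=s[q\dot T]+a\int q'T+h\int(q'E_1-p'E_2)-ah^2\int pq'+2ah\beta-\tfrac14[m^2]-\tfrac12\int mU' .
$$
The first term is exponentially small. By (7) and (8),
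$$
G=-\tfrac12U_2(\sigma-\sigma_d)+O(h).
$$

The reduced system is
$$
s_t=a,\qquad \sigma_t=\nu,\qquad \beta_t=G. \tag{14}
$$
Along any solution of (14), with $E$ depending smoothly on time, we may differentiate the constraint in (5). This gives $2h^2G=h\int(q_tT'+q\dot T')+2ah^3\beta$. Comparison with (13) yields the exact relation
$$
\lambda\int S\phi_1'=h\int(q_t-E_2)T' . \tag{15}
$$
Thus (14), together with $E=(p_t,q_t)$, would give an exact solution of (4).

To leading order, (14) is the oscillator
$$
\sigma_{tt}-2W_0\sigma_t+\tfrac12U_2(\sigma-\sigma_d)=0, \tag{16}
$$
which is damped in the lossy region.

## IV. FROM THE REDUCED SYSTEM TO AN EXACT SOLUTION

From now on $W_0<0$, so $a_0>0$, and $Y_*=(\sigma_d,\,a_0x_0-2W_0\sigma_d)$.

### A. Iteration in complex sectors

With $s$ as the independent variable, (14) reads
$$
\frac{dY}{ds}=A(Y-Y_*)+R(s,Y,E),\qquad
A=\frac1{a_0}\begin{pmatrix}2W_0&1\\-U_2/2&0\end{pmatrix}. \tag{17}
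$$
The remainder $R$ is holomorphic and $O(h)$. Its Lipschitz constant in $(Y,E)$ is therefore $O(h)$ for $|Y-Y_*|\le\rho/2$ and $\sup|E|\le1/2$.

Since $W_0\ne0$ and $U_2\neq0$, the matrix $A$ has no imaginary eigenvalue. Let $\Pi_-$ and $\Pi_+$ be its stable and unstable projections. After decreasing $\delta$,
$$
|e^{A\tau}\Pi_-|+|e^{-A\tau}\Pi_+|\lesssim e^{-c|\tau|}\qquad\text{for }|\arg\tau|\le\delta .
$$

Choose a large $\Lambda$, then a much larger $s_0$, and put
$$
s_n=(s_0^2+n\Lambda)^{1/2},\qquad \Sigma_n=s_n+\{\tau:|\arg\tau|\le\delta\}.
$$
The constants below are independent of $n$, $\Lambda$ and $s_0$.

We start from $E^0=0$. Suppose that $E^n$ is continuous on $\Sigma_n$, holomorphic inside, and bounded by $1/2$. Solve (17) with $E=E^n$ on $\Sigma_n$ in the form
$$
Y_n(s)-Y_*=e^{A(s-s_n)}\eta_n+\int_{s_n}^se^{A(s-\tau)}\Pi_-R\,d\tau-\int_s^{s+\infty}e^{A(s-\tau)}\Pi_+R\,d\tau, \tag{18}
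$$
where $\eta_0=0$ and $\eta_n=\Pi_-(Y_{n-1}(s_n)-Y_*)$.

By induction, the first two terms combine into one integral along $[s_0,s_n]\cup[s_n,s]$, in which the $j$th iterate is used on $[s_j,s_{j+1}]$. Hence (18) is solved by contraction, and $Y_n-Y_*=O(h)$ uniformly in $n$.

Let $X_n=(p_n,q_n)$, $a_n$ and $\psi_n$ be given by Lemma 2 at $(s,Y_n,E^n)$. In this subsection only, $a_n$ denotes this iterate. Define
$$
E^{n+1}=a_n\,\partial_sX_n\qquad\text{on }\Sigma_{n+1}.
$$

A disk of radius $(s_{n+1}-s_n)\sin\delta\gtrsim\Lambda/s_n$ about any point of $\Sigma_{n+1}$ lies in $\Sigma_n$. Therefore:

$(*)$ *A holomorphic function that is $O(h)$ on $\Sigma_n$ has derivative $O(1/\Lambda)$ on $\Sigma_{n+1}$.*

Let $X^0(s)$ be the pair given by Lemma 2 at $(s,Y_*,0)$. It is bounded on the wider sector in (6), so $\partial_sX^0=O(h)$. Also $X_n-X^0=O(h)$. By $(*)$,
$$
\sup|E^{n+1}|\le C(\Lambda^{-1}+s_0^{-1})\le\tfrac12,
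$$
and the iteration continues. All iterates are real for real $s$.

Put $d_n=\sup_{\Sigma_{n+1}\times I}|E^{n+1}-E^n|$. The stable part of $Y_{n+1}-Y_n$ vanishes at $s_{n+1}$, so (18) gives $Y_{n+1}-Y_n=O(hd_n)$ on $\Sigma_{n+1}$. By Lemma 2, the pair $(p,q)$ and the number $a$ have Lipschitz constants $O(1)$ in $Y$ and $O(h)$ in $E$. Thus
$$
\sup_x|X_{n+1}-X_n|+|a_{n+1}-a_n|\lesssim|h|d_n\qquad\text{on }\Sigma_{n+1}.
$$
Applying $(*)$ again gives $d_{n+1}\le C(\Lambda^{-1}+s_0^{-1})d_n\le d_n/2$. Hence
$$
d_n\le2^{-n}.
$$
By (7) and Cauchy's estimate, the same differences and their $s$ derivatives are $O(|s|^C2^{-n})$ in $C^2(\bar I)$ on $\Sigma_{n+2}$.

Now take $s$ real, with $s_t=a_n$. The real and imaginary parts of $F[\psi_n]$ are
$$
\lambda S-h(E_2^{n+1}-E_2^n)\qquad\text{and}\qquad h^2(E_1^{n+1}-E_1^n).
$$
By (15), $\lambda=O(h2^{-n})$. Therefore $\|F[\psi_n]\|_{C^2}\lesssim s^C2^{-n}$.

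We join the iterates as follows. Choose a smooth $\chi_0$ supported in $(-1,1)$ with $\sum_n\chi_0(\cdot-n)=1$. For large $s$, set
$$
(\Psi,a)=\sum_n\chi_0\Big(\frac{s^2}{4\Lambda}-n\Big)(\psi_n,a_n).
$$
Only indices $n=s^2/(4\Lambda)+O(1)$ contribute, and for these $s_n\sim s/2$.

Let $s(t)$ solve $s_t=a(s)$. Since $a$ equals $|W_0|/\ell+O(1/s)$, we have $s=|W_0|t/\ell+O(\log t)$. The terms of $F$ containing $x$ derivatives commute with the sum. The other terms produce errors controlled by differences of consecutive iterates. Thus, for some $c_0>0$ and all large $t$,
$$
\|F[\Psi]\|_{C^2}\le e^{-4c_0s^2},\qquad \Psi'(\pm\ell)=0. \tag{19}
$$
Solving (4) for $\Psi''$ also shows that $\Psi$ is $C^3$ in $x$.

For the rest of the paper we redefine
$$
T=\tanh(sy-\sigma_d),\qquad S=1-T^2,\qquad \theta=e^{-s|y|/2},
$$
and $m$ is evaluated at $\Psi$. From (7) and $Y_n-Y_*=O(h)$,
$$
\Psi=T+O(h),\quad \Psi'=sS+O(\theta+h),\quad \Psi''=O(s^2\theta+h),\quad m=s^2S+O(s\theta+h). \tag{20}
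$$
Each contributing iterate is holomorphic on a disk of radius $cs$ about $s$. Cauchy's estimate on that disk gives
$$
\Psi_t=O(h\theta+h^2),\qquad \Psi_t'=O(\theta+h^2),\qquad \Psi_t'',\,m_t=O(s\theta+h^2). \tag{21}
$$

### B. The linearized energy

Write $\psi=\Psi+\zeta$ and $\langle\zeta_1,\zeta_2\rangle=\operatorname{Re}\int\zeta_1\bar\zeta_2$. The derivative of $-F$ at $\Psi$ is $\mathcal M=\mathcal L+i\tilde W-i\partial_t$, where $\tilde W=W-ah$ and
$$
\mathcal L\zeta=-\tfrac12\zeta''-i\big(v\zeta'+\tfrac12v'\zeta\big)-m\zeta+2s^2\Psi\operatorname{Re}(\bar\Psi\zeta).
$$
The operator $\mathcal L$ is symmetric under the Neumann condition. Its quadratic form is
$$
Q(\zeta)=\int\tfrac12|\zeta'|^2+v\operatorname{Im}(\bar\zeta\zeta')-m|\zeta|^2+2s^2(\operatorname{Re}\bar\Psi\zeta)^2 .
$$

For $\zeta=f+ig$ define
$$
\|\zeta\|^2=\int|\zeta'|^2+s^2f^2+s^2Sg^2,
$$
and let $\|\cdot\|_*$ be the dual norm. The elementary bound $|\zeta(x)|\lesssim(h+|y|)^{1/2}\|\zeta\|$ and (20) give
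$$
\int\theta|\zeta|\lesssim h^{3/2}\|\zeta\|,\qquad \int\theta|\zeta|^2\lesssim h^2\|\zeta\|^2,\qquad \|\operatorname{Re}\bar\Psi\zeta\|_{L^2}\lesssim h\|\zeta\| . \tag{22}
$$
In particular, a function that is $O(s\theta+h)$ has dual norm $O(h^{1/2})$. A bounded real multiple of $\Psi$ has dual norm $O(h)$.

**Lemma 3.** *The form $Q$ is uniformly bounded in the norm $\|\cdot\|$. If $\int fS=\int gST=0$ and $s$ is large, then*
$$
Q(\zeta)\ge c\|\zeta\|^2-Cs^3\Big(\int gS\Big)^2 .
$$

*Proof.* Put $\hat f=f+Tg\operatorname{Im}\Psi$. The map $(f,g)\mapsto(\hat f,g)$ and its inverse are uniformly bounded. By (20) and (22),
$$
\|\operatorname{Re}\bar\Psi\zeta-T\hat f\|_{L^2}\lesssim h^2\|\zeta\|,\qquad \|\hat f'-f'\|_{L^2}\lesssim h\|\zeta\| .
$$
The term containing $v$ equals $\int(2vfg'+v'fg)=O(h)\|\zeta\|^2$. Hence
$$
Q(\zeta)=\int\Big(\tfrac12\hat f'^2+s^2(3T^2-1)\hat f^2\Big)+\int\Big(\tfrac12g'^2-s^2Sg^2\Big)+O(h)\|\zeta\|^2 ,
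$$
which proves boundedness.

On the line, the operator $-\frac12\partial_z^2+2-3\operatorname{sech}^2z$ has the zero mode $S$, and the rest of its spectrum lies in $[3/2,\infty)$. Apply this fact to $\hat f$ with a fixed smooth quadratic partition of unity. The localization error is $O(h^2)\|\zeta\|^2$, and $3T^2-1\ge1$ away from $x_0$. The first integral is therefore at least
$$
c\int(\hat f'^2+s^2\hat f^2)-Cs^3\Big(\int\hat fS\Big)^2-O(h^2)\|\zeta\|^2 .
$$
Here $\int\hat fS=O(h^{5/2})\|\zeta\|$, so the middle term is negligible.

For the second integral, extend $g$ to the line by constants. This changes the weighted integrals by exponentially small amounts. In the variable $T\in(-1,1)$, the integrals $\int g_z^2\,dz$ and $\int Sg^2dz$ become $\int(1-T^2)g_T^2\,dT$ and $\int g^2dT$. The eigenvalues of this Legendre problem are $j(j+1)$, and the first two eigenfunctions are $1$ and $T$. Thus, on the line,
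$$
\tfrac12\int g'^2\ge3s^2\int Sg^2-Cs^3\Big\{\Big(\int gS\Big)^2+\Big(\int gST\Big)^2\Big\},
$$
and the lemma follows. ∎

### C. Control of the error

Choose $\chi\in C_c^\infty(I)$ equal to $1$ near $x_0$, and put $e=\chi\Psi'$. Phase invariance and differentiation of (4) in $x$ give
$$
\mathcal M(i\Psi)=-iF[\Psi],\qquad \mathcal Me=Z-\chi F[\Psi]',
$$
where
$$
Z=-\chi U'\Psi+2i\chi W\Psi'-\chi'\Psi''-\big(\tfrac12\chi''+iv\chi'\big)\Psi' .
$$
In particular,
$$
\mathcal Le=Z-i\tilde We+ie_t-\chi F[\Psi]',\qquad \mathcal L(i\Psi)=\tilde W\Psi-\Psi_t-iF[\Psi].
$$
Equations (19)–(22) now yield
$$
\|Z\|_*+\|Z_t\|_*+\|e\|_*+\|e_t\|_*+\|\mathcal Le\|_*\lesssim h^{1/2},\qquad \|\mathcal L(i\Psi)\|_*\lesssim h. \tag{23}
$$

We also have $|\Psi|^2-1=O(\theta+h^2)$. Integrating $(|\Psi|^2)'$ by parts gives
$$
\begin{aligned}
\langle Z,e\rangle&=\tfrac12\int(\chi^2U')'(|\Psi|^2-1)+O(h^2)=O(h),\\
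\langle Z,i\Psi\rangle&=-\int(\chi W)'(|\Psi|^2-1)+O(h)=O(h),\\
\langle\Psi,e\rangle&=-\tfrac12\int\chi'(|\Psi|^2-1)=O(h^2).
\end{aligned}\tag{24}
$$

Let $\Psi+\zeta$ be an $H^2$ solution of (4) with $\|\zeta\|_{H^1}\le1$. Decompose
$$
\zeta=\xi e+i\alpha\Psi+r,\qquad \langle r,S\rangle=\langle r,iST\rangle=0,
$$
with $\xi,\alpha$ real. The pairings of $(e,\,is\Psi)$ with $(S,\,iST)$ form the matrix $\operatorname{diag}(4/3,2/3)+O(h)$, so the decomposition exists and is unique. The remainder satisfies
$$
r_t=-iH+\tilde Wr-\xi_te-i\alpha_t\Psi-i\mathcal R,\qquad H=\mathcal Lr+\xi Z. \tag{25}
$$
Here $\mathcal R$ collects the nonlinear terms and the terms containing $F[\Psi]$, so that
$$
\|\mathcal R\|_{H^1}\lesssim s^C\big(e^{-4c_0s^2}+\|\zeta\|_{H^1}^2\big). \tag{26}
$$

Set $\mathcal N^2=\|r\|^2+\xi^2$. In (27)–(29) we omit the contributions of $\mathcal R$. They are at most $s^C\|\mathcal R\|_{H^1}$, with an additional factor $\mathcal N$ in (28).

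**Modulation parameters.** Differentiate the two orthogonality conditions and use (25). The functions $S$ and $ST$, and their multiples by $i$, have norm $O(s^{1/2})$. Lemma 3 and (23) then give
$$
|\xi_t|\lesssim s^{1/2}\mathcal N,\qquad |\alpha_t|\lesssim s^{3/2}\mathcal N . \tag{27}
$$

**Energy.** Let $\mathcal E_1=Q(r)+2\xi\langle Z,r\rangle$. Since $\langle H,iH\rangle=0$,
$$
\frac{d\mathcal E_1}{dt}=\langle\mathcal L_tr,r\rangle+2\langle H,\tilde Wr\rangle-2\xi_t\langle H,e\rangle-2\alpha_t\langle H,i\Psi\rangle+2\xi_t\langle Z,r\rangle+2\xi\langle Z_t,r\rangle .
$$
The terms are estimated as follows.

* By (21) and (22), $\langle\mathcal L_tr,r\rangle=O(h)\|r\|^2$.
* Multiplication by $\tilde W$ is bounded in $\|\cdot\|$, so $\langle H,\tilde Wr\rangle=O(\mathcal N^2)$.
* By symmetry of $\mathcal L$, (23) and (24), $\langle H,e\rangle=O(h^{1/2}\mathcal N)$ and $\langle H,i\Psi\rangle=O(h\mathcal N)$.
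* The last two terms are $O(\mathcal N^2)$ by (23) and (27).

Together with (27), these bounds give
$$
|d\mathcal E_1/dt|\lesssim s^{1/2}\mathcal N^2 . \tag{28}
$$

**The negative direction.** Put $B=\langle r,ie\rangle$. By (20) and (22), $B=s\int S\operatorname{Im}r+O(h\|r\|)$. From (25),
$$
B_t=-\langle H,e\rangle+\langle\tilde Wr,ie\rangle-\alpha_t\langle\Psi,e\rangle+\langle r,ie_t\rangle .
$$
Hence (23), (24) and (27) give
$$
|B|+|B_t|\lesssim h^{1/2}\mathcal N . \tag{29}
$$

By Lemma 3, for a large fixed $C_1$ the quantity
$$
\mathcal E=\mathcal E_1+C_1(sB^2+\xi^2)
$$
is bounded above and below by positive multiples of $\mathcal N^2$. Restoring the terms with $\mathcal R$, we conclude that
$$
\begin{aligned}
|\mathcal E_t|&\le Cs^{1/2}\mathcal E+Cs^C\mathcal E^{1/2}\|\mathcal R\|_{H^1},\\
|\alpha_t|&\le Cs^C\big(\mathcal E^{1/2}+\|\mathcal R\|_{H^1}\big).
\end{aligned}\tag{30}
$$
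Errors can therefore be amplified by at most $\exp(Ct^{3/2})$, whereas the residual (19) is $\exp(-ct^2)$.

### D. The growing solution

Take $t_k\to\infty$, and let $\Psi+\zeta_k$ be the solution of (4) with $\zeta_k(t_k)=0$. Suppose that $\|\zeta_k\|_{H^1}\le e^{-2c_0s^2}$ on $[t,t_k]$. By (26), $\|\mathcal R\|_{H^1}\lesssim s^Ce^{-4c_0s^2}$ on this interval. Integrating (30) backward gives
$$
\mathcal E(t)^{1/2}\lesssim\int_t^\infty e^{C\tau^{3/2}}s(\tau)^Ce^{-4c_0s(\tau)^2}d\tau .
$$
We then integrate the bound on $\alpha_t$ and use $\|\zeta_k\|_{H^1}\lesssim s^C(\mathcal N+|\alpha|)$. Since $s(t)$ grows linearly,
$$
\|\zeta_k(t)\|_{H^1}\le e^{-3c_0s(t)^2} \tag{31}
$$
for $t\ge t_0$, where $t_0$ is large and independent of $k$. This is strictly stronger than the bound we assumed. By continuity, (31) holds on all of $[t_0,t_k]$.

A subsequence of $\zeta_k(t_0)$ converges weakly in $H^1$ and strongly in $L^2$. On bounded time intervals, solutions bounded in $H^1$ depend continuously on their data in $L^2$, by Gronwall's inequality and the embedding $H^1\subset L^\infty$. The solution with the limiting datum therefore satisfies (31) for all $t\ge t_0$. It extends to all $t\in\mathbb R$ by global well-posedness.

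By (20), this solution has the form stated in part (b). Integrating $|u|^2$ gives $N=2\ell s^2+O(s)$. The profiles $\tanh(sy-\sigma_d)$ and $\tanh(sy-\sigma_g)$ differ by $O(s^{-1/2})$ in $L^2$. These two facts give (3) and complete the proof. ∎

## V. CONCLUSIONS AND OUTLOOK

We have constructed dark-soliton ghost states of the full defocusing NLS equation, together with an exact solution that follows them for all large times. The soliton sits at a critical point of $V+\frac12v^2$. In the lossy region it upsets the balance of gain and loss, and the norm grows as $2W_0^2t^2/\ell$. This quadratic law differs from the exponential growth of the dimer. For the double well of Sec. II B, arbitrarily weak gain and loss suffice.

Two questions remain open. First, the walls matter in our proof, because they make the sound frequencies grow like $s$. In a parabolic trap on the whole line, the setting of Ref. [6], the lowest of these frequencies stay bounded, and our argument does not apply. Second, we have constructed a particular solution. The damping in (16) agrees with the attraction to the lossy well seen in Refs. [6–8], but we have not proved that an open set of initial data is attracted. Ghost states containing several solitons are a natural next case.

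## References

[1] C. M. Bender and S. Boettcher, Phys. Rev. Lett. **80**, 5243 (1998).

[2] C. E. Rüter *et al.*, Nat. Phys. **6**, 192 (2010).

[3] V. V. Konotop, J. Yang and D. A. Zezyulin, Rev. Mod. Phys. **88**, 035002 (2016).

[4] M. Hiller, T. Kottos and A. Ossipov, Phys. Rev. A **73**, 063625 (2006).

[5] H. Cartarius and G. Wunner, Phys. Rev. A **86**, 013612 (2012).

[6] A. S. Rodrigues, K. Li, V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis and C. M. Bender, arXiv:1207.1066.

[7] V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis and R. Carretero-González, arXiv:1202.1310.

[8] V. Achilleos, P. G. Kevrekidis, D. J. Frantzeskakis and R. Carretero-González, arXiv:1208.2445.

[9] K. Li, P. G. Kevrekidis, D. J. Frantzeskakis, C. E. Rüter and D. Kip, arXiv:1306.2255.

[10] H. Susanto *et al.*, arXiv:1805.12478.

[11] P. G. Kevrekidis, D. E. Pelinovsky and D. Y. Tyugin, arXiv:1307.2973.

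[12] I. V. Barashenkov, G. S. Jackson and S. Flach, arXiv:1311.4124.

[13] T. Dohnal and P. Siegl, arXiv:1504.00054.

[14] C. Gallo and D. Pelinovsky, arXiv:1405.7072.

[15] D. E. Pelinovsky, D. A. Zezyulin and V. V. Konotop, arXiv:1411.2895.

[16] D. Pelinovsky, arXiv:0911.4737.

[17] J. Holmer and N. Malik, arXiv:2611.40193.

[18] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984).

[19] K. U. Kristiansen and C. Wulff, arXiv:1208.4219.

[20] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[21] F. Merle, Commun. Math. Phys. **129**, 223 (1990).

[22] Y. Martel, Amer. J. Math. **127**, 1103 (2005).
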